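\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Periodic fractional Schr\"odinger operators]{Absolute continuity for periodic fractional Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
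We prove that the periodic operator $(-\Delta+m^2)^{\alpha/2}+V$ on $\R^n$ has purely absolutely continuous spectrum for all $n\ge1$, $0<\alpha<2$ and $m\ge0$. The potential need only be locally integrable, with negative part of relative form bound less than one. This covers all scaling-critical Lebesgue and Kato class potentials, and relativistic Coulomb crystals up to the critical charge, excluded. We also treat $(L+m^2)^{\alpha/2}+V$, where $L$ is a periodic magnetic Laplacian with bounded measurable coefficients. If $L$ has no eigenvalues, the same conclusion holds for all masses outside a countable set that depends only on $L$. Following Huang, Sire and Zhang, we express the fractional operator through resolvents of the local one, and we split the wave kernel into a local and a nonlocal part. These tools are used to compute the monodromy of the Floquet fibers in the complex quasimomentum, which turns out to be incompatible with a flat band.
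\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Thomas \cite{Th} showed that an electron in a periodic potential has no bound states, by continuing the Floquet fibers of $-\Delta+V$ to large complex quasimomenta. Extending his theorem to other operators and to singular coefficients is one of the central problems of periodic spectral theory; see the surveys \cite{Ku16,Ku23}. For potentials at the critical scaling, the reference result is due to Shen \cite{Sh1}.

\begin{theorem}[Shen]
Let $n\ge3$ and let $V\in L^{n/2}_{\rm loc}(\R^n)$ be real and periodic. Then the spectrum of $-\Delta+V$ is purely absolutely continuous.
\end{theorem}

Kato class potentials are treated in \cite{Sh2} for $n=2,3$, magnetic potentials in \cite{BS,So}, and Dirac operators in \cite{Da}. For rough leading coefficients the conclusion can fail \cite{Fi}.

In this article we answer the same question for the nonlocal operators
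\begin{equation}\label{HV}
H_V=T+V,\qquad T=(L+m^2)^{\alpha/2},\qquad 0<\alpha<2,\quad m\ge0 .
\end{equation}
Here $L$ is the Laplacian or, more generally, the operator in $L^2(\R^n,dv_g)$ given by the form $\int|(-i\nabla-A)u|_g^2\,dv_g$. The metric $g$ is bounded, measurable and uniformly positive, and $A$ is real and bounded. Both of them, and $V$, are periodic with respect to a lattice $\Gamma$ of rank $n$. For $\alpha=1$, \eqref{HV} is the relativistic Hamiltonian of \cite{He,LY,FLS}.

The closest earlier results we know are those of Frank--Shterenberg \cite{FS} and Frank \cite{Fr}; see also \cite{FK}. They prove absolute continuity for the Laplacian in a half-space with a periodic Robin coefficient, under integrability assumptions on that coefficient. Through the Dirichlet-to-Neumann map, this excludes eigenvalues of \eqref{HV} when $L=-\Delta$, $\alpha=1$ and $m>0$, for the corresponding class of potentials. We have found no result for other values of $\alpha$, for general form bounded potentials, or for magnetic fields. For $L=-\Delta$ and bounded $V$ one can adapt the estimate of Thomas. Beyond this there are two obstacles. A form bound says nothing about the size of $V$ at large complex quasimomenta. Moreover, the fibers of $T$ are not entire functions of the quasimomentum, because the eigenvalues of the fibers of $L+m^2$ cross the cut of the fractional power.

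Our starting point is the method by which Huang, Sire and Zhang \cite{HSZ} proved $L^p$ eigenfunction bounds for $(-\Delta_g)^{\alpha/2}+V$ on closed manifolds. They write the fractional resolvent as a residue term plus an integral of Laplace resolvents over the negative axis, using an identity from \cite{MS}. They then split these resolvents into local and nonlocal parts by means of the wave kernel, as in \cite{BSSY}. We use both steps for a different purpose. The first one continues the fibers of $T$ across the cut, at the price of finitely many residue terms. The second one, applied to a wave trace, shows that each nonconstant eigenvalue of the fibers of $L$ can be continued to the branch point $-m^2$, for all but countably many $m$. A loop around that point multiplies exactly one residue by $e^{\pm i\pi\alpha}$. A flat band would have to survive all these loops, and we show that it cannot. No estimate involving $V$ at large quasimomenta is needed, which is why the class of potentials is so wide.

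The following condition is the usual one under which the form sum in \eqref{HV} is defined.

\begin{definition}
A periodic function $W\ge0$ is subordinate to $T$ if there are $a<1$ and $C<\infty$ such that
\begin{equation}\label{sub}
\int_{\R^n}W|u|^2\,dv_g\le a\|T^{1/2}u\|_2^2+C\|u\|_2^2,\qquad u\in H^{\alpha/2}(\R^n).
\end{equation}
A potential $V=V_+-V_-$ is admissible if it is real, periodic and locally integrable, and $V_-$ is subordinate to $T$.
\end{definition}

For admissible $V$ we define $H_V$ by its closed quadratic form on $H^{\alpha/2}(\R^n)\cap L^2(V_+dx)$.

\begin{theorem}\label{flat}
Let $n\ge1$, $0<\alpha<2$ and $m\ge0$. For every admissible $V$, the spectrum of $(-\Delta+m^2)^{\alpha/2}+V$ is purely absolutely continuous.
\end{theorem}

\begin{theorem}\label{general}
Assume that $L$ has no eigenvalues in $L^2(\R^n)$. There is a countable set $\E\subset(0,\infty)$, depending only on $L$, with the following property. Let $m\in(0,\infty)\setminus\E$ and $0<\alpha<2$, and let $V$ be admissible. If $\alpha=1$, assume also that $V_+$ is subordinate to $T$. Then the spectrum of $(L+m^2)^{\alpha/2}+V$ is purely absolutely continuous.
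\end{theorem}

The hypothesis on $L$ is necessary, as the case $V=0$ shows. It holds when $g$ is Euclidean and $A$ is smooth, by Birman--Suslina \cite{BS} for $n=2$ and by Sobolev \cite{So} for $n\ge3$. This gives the following consequence.

\begin{corollary}
Let $n\ge2$ and let $A$ be smooth and periodic. For all $m>0$ outside a countable set depending only on $A$, the operator
\[
\sqrt{(-i\nabla-A)^2+m^2}+V
\]
has purely absolutely continuous spectrum for every real periodic $V$ such that $|V|$ is subordinate to the square root.
\end{corollary}

\begin{remark}
If $n>\alpha$, every real periodic $V$ in $L^{n/\alpha}_{\rm loc}$, or in the Kato class $\mathcal K_\alpha$ of \cite{HSZ}, has relative form bound zero. Both theorems apply to it. In $\R^3$ with $\alpha=1$ and Euclidean $g$, they also apply to potentials that are bounded apart from finitely many singularities $-Z_j/|x-x_j|$ per cell, with $0<Z_j<2/\pi$. This follows from the sharp inequality $|x|^{-1}\le\frac\pi2\sqrt{-\Delta}$ \cite{He}, localization \cite{LY} and the diamagnetic inequality. The operator is unbounded below if some $Z_j>2/\pi$.

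Theorem \ref{flat} has no exceptional masses. In Theorem \ref{general} we do not treat $m=0$, and we do not know whether $\E$ can be taken empty.
\end{remark}

Section 2 recalls the Floquet decomposition and constructs the continuation of the fractional powers. Section 3 studies the complex dispersion relation of $L$ by means of wave traces. Theorem \ref{flat} is proved in Section 4, which does not depend on Section 3, and Theorem \ref{general} is proved in Section 5. Section 6 gives an application to operators with a local and a nonlocal part.

We write $X\ls Y$ if $X\le CY$ with a constant that may depend on the fixed data $L,\alpha,m,V$. The symbol $\Log$ denotes the principal logarithm on $\C\setminus(-\infty,0]$.

\section{Preliminary results}

\subsection{Floquet decomposition}
Let $\T=\R^n/\Gamma$ and $\Gamma^*=\{\xi:\xi\cdot\Gamma\subset2\pi\mathbb Z\}$. From now on $L^2=L^2(\T,dv_g)$. For $0\le s\le1$, $H^s$ is the Sobolev space on $\T$ and $H^{-s}$ is its antidual with respect to the inner product of $L^2$. For $k\in\C^n$ define $L(k):H^1\to H^{-1}$ by
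\[
\langle L(k)u,v\rangle=\int_\T \sum_{i,j}g^{ij}(-i\partial_i-A_i+k_i)u\;\overline{(-i\partial_j-A_j+\bar k_j)v}\,dv_g .
\]
This family is polynomial in $k$, and the associated operators in $L^2$ have compact resolvent. For $\xi\in\Gamma^*$, multiplication by $e^{i\xi\cdot x}$ conjugates $L(k+\xi)$ to $L(k)$.

For real $k$ the operator $L(k)$ is nonnegative. By interpolation, $T(k)=(L(k)+m^2)^{\alpha/2}$ has form domain $H^{\alpha/2}$. The Floquet transform \cite[\S XIII.16]{RS} turns each term in \eqref{sub} into an integral over $k\in\R^n/\Gamma^*$. Hence \eqref{sub} holds on almost every fiber, and by continuity in $k$ (see \S2.2) on every fiber. Thus $H_V$ is unitarily equivalent to the direct integral of the form sums
\[
H(k)=T(k)+V,\qquad\text{with form domain}\quad \Q=H^{\alpha/2}\cap L^2(V_+dx).
\]
Each $H(k)$ has compact resolvent. We also regard $H(k)-\lambda$ as a bounded operator $\Q\to\Q^*$, and as such it is Fredholm of index zero. Fix $\theta$ with
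\begin{equation}\label{theta}
\max(0,\alpha-1)<\theta<\alpha/2 .
\end{equation}
Every bounded operator $H^\theta\to H^{-\theta}$ is compact from $\Q$ to $\Q^*$.

\begin{lemma}\label{weyl}
For $k\in\C^n$, the eigenvalues $\mu$ of $L(k)$, counted with algebraic multiplicity, satisfy
\begin{equation}\label{strip}
|\im\sqrt\mu\,|\ls|\im k|,\qquad \sum_\mu(1+|\mu|)^{-n}\ls(1+|\im k|)^{2n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a normalized eigenfunction, $\eta=\im k$ and $w=(-i\nabla-A+\re k)u$. Then $\mu=x-y+2iz$, where $x=\int|w|_g^2$, $y=\int|\eta|_g^2|u|^2$ and $z=\re\int g(\eta,w)\bar u$. Since $z^2\le xy$, we have $|\mu|\le x+y$. Therefore
\[
(\im\sqrt\mu)^2=\tfrac12(|\mu|-\re\mu)\le y\ls|\eta|^2 .
\]
For the second bound we may assume that $\re k$ is bounded. If $M=C(1+|\eta|^2)$ with $C$ large, then $(L(k)+M)^{-1}:H^{-1}\to H^1$ is bounded uniformly in $k$. Its singular values on $L^2$ are therefore $O(j^{-2/n})$. Weyl's inequality between eigenvalues and singular values gives $\sum|\mu+M|^{-n}\ls1$, and the claim follows.
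\end{proof}

The first bound in \eqref{strip} is the form in which we shall use finite propagation speed.

\subsection{Continuation of the fractional powers}
If $L=-\Delta$, then $T(k)$ is diagonal in the basis $e^{i\xi\cdot x}$, with entries $((k+\xi)^2+m^2)^{\alpha/2}$. For $k$ and $k_0$ in a bounded set and $|\xi|$ large, the principal branches satisfy
\begin{equation}\label{diag}
\big|((k+\xi)^2+m^2)^{\alpha/2}-((k_0+\xi)^2+m^2)^{\alpha/2}\big|\ls|\xi|^{\alpha-1}.
\end{equation}
So $T(k)-T(k_0)$ continues holomorphically, with values in the bounded operators $H^\theta\to H^{-\theta}$, as long as each of its entries does.

For general $L$ let $m>0$, and call $(-\infty,-m^2]$ the \emph{cut}. By Lemma \ref{weyl}, only finitely many eigenvalues of $L(k)$ lie on it. Suppose that $-m^2\notin\sigma(L(k_1))$. A \emph{determination} at $k_1$ is a function $\ell$ on $\sigma(L(k_1))$ such that $e^{\ell(\mu)}=\mu+m^2$ for all $\mu$, and $\ell(\mu)=\Log(\mu+m^2)$ outside a finite set $S$. We always include in $S$ the eigenvalues on the cut.

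Surround the points of $S$ by small disjoint closed discs that contain neither $-m^2$ nor any other eigenvalue, and extend $\ell$ holomorphically to these discs. Let $\mathcal C$ be their boundary. For $k$ near $k_1$, the spectrum of $L(k)$ misses $\mathcal C$, and its part outside the discs misses the cut. Using $\ell$ inside the discs and $\Log(\mu+m^2)$ outside, we obtain a determination at every nearby $k$. We call it the continuation of $\ell$. Continuation along a path is defined by repeating this step.

Let $\Pi(k)$ be the Riesz projection of $L(k)$ associated with $\mathcal C$, and let $R_\gamma(k)=(L(k)+m^2+\gamma)^{-1}$. We set
\begin{equation}\label{Tl}
\begin{aligned}
T_\ell(k)={}&\frac1{2\pi i}\oint_{\mathcal C}e^{\alpha\ell(\mu)/2}(\mu-L(k))^{-1}d\mu\\
&+\frac{\sin(\pi\alpha/2)}\pi\int_0^\infty\gamma^{\alpha/2-1}\big(I-\gamma R_\gamma(k)\big)\big(I-\Pi(k)\big)\,d\gamma ,
\end{aligned}
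\end{equation}
where $R_\gamma(I-\Pi)$ means the resolvent of the restriction to $\ker\Pi$. This is the residue-plus-integral decomposition of \cite{HSZ,MS}, written for the operator instead of its resolvent. It comes from the scalar formula
\[
x^{\alpha/2}=\frac{\sin(\pi\alpha/2)}\pi\int_0^\infty\gamma^{\alpha/2-1}\frac{x}{x+\gamma}\,d\gamma,\qquad x\notin(-\infty,0].
\]
The same formula shows that \eqref{Tl} does not change when $S$ is enlarged. It also shows that for real $k$
\begin{equation}\label{real}
T_\ell(k)=\sum_{\mu\in\sigma(L(k))}e^{\alpha\ell(\mu)/2}P_\mu ,
\end{equation}
where $P_\mu$ are the eigenprojections. In particular, the \emph{principal} determination $\ell=\Log(\mu+m^2)$ gives $T(k)$.

\begin{proposition}\label{cont}
Let $k_0$ be real. The integral in \eqref{Tl} converges as an operator $H^1\to H^{-1}$. The difference $T_\ell(k)-T(k_0)$ is holomorphic near $k_1$, with values in the bounded operators $H^\theta\to H^{-\theta}$. Consequently $H_\ell(k)-\lambda:=T_\ell(k)+V-\lambda$ is a holomorphic family of Fredholm operators $\Q\to\Q^*$ of index zero.
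\end{proposition}

\begin{proof}
For $k$ in a bounded set and $\gamma\ge\gamma_0$, with $\gamma_0$ large,
\[
\re\langle(L(k)+m^2+\gamma)u,u\rangle\ge c\big(\|u\|_{H^1}^2+\gamma\|u\|_2^2\big).
\]
Hence $R_\gamma$ has norm $O(1)$ from $H^{-1}$ to $H^1$, norm $O(\gamma^{-1/2})$ from $L^2$ to $H^1$, and norm $O(\gamma^{-1})$ on $L^2$. The identity $\gamma R_\gamma=I-R_\gamma(L+m^2)$ shows that its norm on $H^1$ is $O(\gamma^{-1})$. This gives the convergence of \eqref{Tl}, because $I-\gamma R_\gamma=(L+m^2)R_\gamma$. By interpolation it also gives
\[
\|R_\gamma(k)\|_{H^\theta\to H^1}\ls\gamma^{-(1+\theta)/2}.
\]
The contour integral in \eqref{Tl} and the integral over $\gamma\le\gamma_0$ are holomorphic and bounded on $L^2$. So is the integral over $\gamma\ge\gamma_0$ of the term containing $\Pi(k)$, since $(I-\gamma R_\gamma)\Pi=R_\gamma(L+m^2)\Pi=O(\gamma^{-1})$. After subtracting $T(k_0)$ we are left with a constant multiple of
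\begin{equation}\label{tail}
\int_{\gamma_0}^\infty\gamma^{\alpha/2}\big(R_\gamma(k)-R_\gamma(k_0)\big)\,d\gamma .
\end{equation}
We have $|\langle(L(k)-L(k_0))u,v\rangle|\ls\|u\|_{H^1}\|v\|_2+\|u\|_2\|v\|_{H^1}$ and $R_\gamma(k)^*=R_\gamma(\bar k)$. The resolvent identity therefore yields
\[
\|R_\gamma(k)-R_\gamma(k_0)\|_{H^\theta\to H^{-\theta}}\ls\gamma^{-(3+\theta)/2}.
\]
By \eqref{theta}, the integral \eqref{tail} converges in this norm, locally uniformly in $k$.
\end{proof}

\subsection{Flat bands}
The next two lemmas are standard in substance; compare \cite{RS,Ku16}. By \S2.2, in the setting of either theorem $H(k)$ is real analytic on $\R^n\setminus\Gamma^*$.

\begin{lemma}\label{band}
If the spectrum of $H_V$ is not purely absolutely continuous, then there are $\lambda\in\R$, $r\ge1$ and a ball $O\subset\R^n\setminus\Gamma^*$ such that
\begin{equation}\label{flatband}
\dim\ker(H(k)-\lambda)=r\qquad\text{for all }k\in O .
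\end{equation}
\end{lemma}

\begin{proof}
Let $E_1(k)\le E_2(k)\le\cdots$ be the eigenvalues of $H(k)$. Locally, each $E_j$ is a root of a monic polynomial with real analytic coefficients and real roots. The number of distinct roots is maximal outside the zero set of a nonzero real analytic function, and there the roots are real analytic. So $E_j$ is real analytic on an open set of full measure.

If no $E_j$ is constant on an open set, then $\nabla E_j\ne0$ almost everywhere. Preimages of null sets under $E_j$ are then null, and the spectrum is purely absolutely continuous. Otherwise some $\lambda$ is an eigenvalue for all $k$ in an open set. The dimension of the kernel is upper semicontinuous, so it attains its minimum over that set on an open subset.
\end{proof}

\begin{lemma}\label{persist}
Let $U\subset\C$ be a domain. Let $F(\zeta):\Q\to\Q^*$ and $B(\zeta):\Q\to L^2$ be holomorphic in $U$, with $F(\zeta)$ Fredholm of index zero. Then the set where $\dim(\ker F(\zeta)\cap\ker B(\zeta))\ge r$ is either all of $U$ or has no accumulation point in $U$.
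\end{lemma}

\begin{proof}
Near a given point, choose a finite rank operator $F_0$, with range $N$, such that $F(\zeta)+F_0$ is invertible. The map $J(\zeta)=(F(\zeta)+F_0)^{-1}|_N$ is holomorphic and injective, and its range contains $\ker F(\zeta)$. The dimension in question is thus the nullity of $(FJ,BJ)$ on the finite dimensional space $N$. It is at least $r$ exactly when certain minors vanish, and these are holomorphic functions.
\end{proof}

In particular, if this inequality holds near the initial point of a path along which $F$ and $B$ are continued, then it holds near the end point.

\section{Wave traces on the Bloch curve}

Fix $k_0\in\R^n$ and $b\in\Gamma^*\setminus\{0\}$. In this section we write $L(\zeta)$ for $L(k_0+\zeta b)$ and consider the Bloch curve
\[
\B=\{(\zeta,\mu)\in\C^2:\ \mu\in\sigma(L(\zeta))\}.
\]
It is invariant under $\zeta\mapsto\zeta+1$. Locally it is the zero set of the characteristic polynomial of $L(\zeta)$ on the range of a Riesz projection. So $\B$ is an analytic curve with discrete fibers over the $\zeta$-plane.

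Away from a discrete set of points, $\B$ is locally the graph of a holomorphic function $\mu(\zeta)$. Let $\Sigma\subset\C$ be the projection of that discrete set. It is countable, but it may be dense. An eigenvalue \emph{continues} along a path in $\C\setminus\Sigma$ if the path lifts to $\B$ starting from that eigenvalue. Such a lift is unique, and distinct lifts never meet. An irreducible component of $\B$ is \emph{flat} if $\mu$ is constant on it. A flat component is a line $\C\times\{\mu\}$ with $\mu\ge0$.

For the Schr\"odinger operator, irreducibility of the Bloch variety is the subject of \cite{Liu}. For our operators $L$ no such property is available, so we work with one component at a time. We use the following facts about analytic curves \cite{Ch}. Any union of irreducible components is analytic. The smooth part of an irreducible curve is connected, and it remains path connected when a countable set is removed. A projection with discrete fibers is locally a finite branched covering. In sums over a fiber, each point is counted with the local degree of that covering. For a continuous function whose support is proper over the base, the fiber sum is continuous. It is subharmonic if the function is a subharmonic function of a holomorphic one.

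For a disc $U$ and an integer $l\ge1$, let
\[
\B^l_U=\{(\zeta,\mu_1,\dots,\mu_l):\ \zeta\in U,\ (\zeta,\mu_i)\in\B\text{ for all }i\}.
\]
We write $Y_\zeta$ for the fiber of a subset $Y$ over $\zeta$.

\begin{lemma}\label{trace}
Let $Y$ be a union of one-dimensional irreducible components of $\B^l_U$. Let $h$ be holomorphic near $Y$, with $|h|\le C\prod_i(1+|\mu_i|)^{-2n}$ on $Y$. Let $\Phi$ be harmonic on an open set containing $0$ and $h(Y)$, with $\Phi(0)=0$. Then $\zeta\mapsto\sum_{Y_\zeta}\Phi(h)$ is harmonic in $U$.
\end{lemma}

\begin{proof}
By Lemma \ref{weyl}, $\sum_{Y_\zeta}|h|^{1/2}$ is bounded on $U\setminus\Sigma$. It is then bounded on $U$, because compactly supported fiber sums are continuous.

Let $\chi$ be smooth on $\C$, equal to $0$ for $|w|\le1$ and to $1$ for $|w|\ge2$. Let $\Lambda\ge0$ be a smooth radial subharmonic function that vanishes near $0$, grows logarithmically, and satisfies $\Delta\Lambda\ge1$ for $1\le|w|\le2$. The Laplacian of $\chi(w/\eps)\Phi(w)$ is $O(1/\eps)$ and is supported where $\eps\le|w|\le2\eps$. Hence, for a large constant $C_1$ and all small $\eps$, the functions
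\[
\Phi^\pm_\eps(w)=\pm\chi(w/\eps)\Phi(w)+C_1\eps\Lambda(w/\eps)
\]
are subharmonic. They vanish near $0$, so $\Phi_\eps^\pm(h)$ has proper support over $U$, and $\sum_{Y_\zeta}\Phi^\pm_\eps(h)$ is continuous and subharmonic. Since $|\Phi^\pm_\eps(w)\mp\Phi(w)|\ls(\eps|w|)^{1/2}$, these sums converge uniformly to $\pm\sum_{Y_\zeta}\Phi(h)$ as $\eps\to0$. Both limits are subharmonic, which proves the lemma.
\end{proof}

An eigenvalue might escape to infinity along a given path. The next proposition says that this can be avoided by changing the path. It is a strong form of the classical Iversen property.

\begin{proposition}\label{lift}
Let $U$ be a disc, let $\zeta_1,\zeta_2\in U\setminus\Sigma$, and let $\mu_1,\dots,\mu_l\in\sigma(L(\zeta_1))$. There is a path from $\zeta_1$ to $\zeta_2$ in $U\setminus\Sigma$ along which all the $\mu_i$ continue. Moreover, every irreducible component of $\B$ projects onto $\C$.
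\end{proposition}

\begin{proof}
Let $Y$ be the irreducible component of $\B^l_U$ through $(\zeta_1,\mu_1,\dots,\mu_l)$. By the first bound in \eqref{strip}, we can choose $M$ so large that every eigenvalue $\mu$ over $U$ satisfies $|\mu+M|\ge1$ and $|\arg(\mu+M)|<\pi/(4nl)$. Then $h=\prod_i(\mu_i+M)^{-2n}$ has positive real part on $Y$.

By Lemma \ref{trace}, $\sum_{Y_\zeta}\re h$ is a nonnegative harmonic function on $U$. It is positive at $\zeta_1$, hence everywhere, so no fiber of $Y$ is empty. A point of $Y_{\zeta_2}$ is a smooth point of $Y$. We join it to the initial point inside the smooth part of $Y$, avoiding the countable set that lies over $\Sigma$, and project the path to $U$. The last assertion follows by taking $l=1$ and $U$ large.
\end{proof}

\begin{proposition}\label{zeros}
Let $X$ be a nonflat irreducible component of $\B$, and let $Y$ be the union of its translates under $\zeta\mapsto\zeta+j$, $j\in\mathbb Z$.
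\begin{enumerate}
\item[(i)] The fiber $Y_\zeta$ is infinite for all but countably many real $\zeta$.
\item[(ii)] For all but countably many $m>0$, there is a point $(\zeta_*,-m^2)\in X$ with $\zeta_*\notin\Sigma$ and $\mu'(\zeta_*)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\nu=\sqrt\mu$ and $\tau=\im\zeta$. By Lemma \ref{weyl}, $|\im\nu|\le c_0|\tau|$ on $\B$ for some $c_0>0$. Fix $\delta>0$ with $2\delta c_0<1$. The same lemma gives, for $N$ large,
\begin{equation}\label{growth}
\sum_{Y_\zeta}e^{2\delta|\im\nu|}(1+|\re\nu|)^{-N}\ls e^{|\tau|}.
\end{equation}

We need two elementary observations. First, a harmonic function $u$ on $\C$ that has period $1$ and satisfies $u\le Ce^{|\tau|}$ is constant on the real axis. Indeed, its mean over a period is affine in $\tau$, so $\int_0^1|u(x+i\tau)|\,dx\ls e^{|\tau|}$. For $j\neq0$ its $j$-th Fourier coefficient is a combination of $e^{\pm2\pi j\tau}$, and must therefore vanish.

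Second, the fibers $Y_\zeta$ cannot coincide for uncountably many $\zeta$. Otherwise, since $X$ projects onto $\C$, the function $\mu$ would take some value at uncountably many points of $X$, and $X$ would be flat.

For real $\zeta$ consider the wave trace
\[
W(t,\zeta)=\sum_{Y_\zeta}\cos t\nu .
\]
It is an even tempered distribution in $t$, and it determines $Y_\zeta$. We treat small and large times separately.

\smallskip
\emph{The local part.} Let $\phi\in C_0^\infty(-2\delta,2\delta)$ be real, and put $h(\mu)=\int\phi(t)\cos t\nu\,dt$. This is an entire function of $\mu$, and $|h|\ls e^{2\delta|\im\nu|}(1+|\re\nu|)^{-N}$ for every $N$. By Lemma \ref{trace} and \eqref{growth}, the first observation applies to $\sum_{Y_\zeta}\re h$. Thus
\begin{equation}\label{local}
W(t,\zeta)\ \text{ is independent of }\zeta\in\R\ \text{ on }\ |t|<2\delta .
\end{equation}
If $Y_\zeta$ is finite, then $W(\cdot,\zeta)$ is real analytic. So all the finite fibers over the real axis coincide, and (i) follows from the second observation.

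\smallskip
\emph{The nonlocal part.} Let $\rho\in C_0^\infty(-\delta,\delta)$ be real and equal to $1$ near $0$. For $\re z>0$ put
\[
E(z)=\int_0^\infty(1-\rho(t))e^{-zt}\,\frac{dt}t,\qquad\text{so that}\qquad zE'(z)=\int_0^\infty\rho'(t)e^{-zt}\,dt .
\]
The last expression is entire, equals $-1$ at $z=0$, and is $O(e^{\delta|\re z|}(1+|z|)^{-N})$ for every $N$. Hence $G=e^{-E}$ extends to an entire function whose only zero is $z=0$. Integrating $E'$ along vertical lines from $\pm i\infty$, we find
\begin{equation}\label{G}
\begin{aligned}
\log|G(z)|&\ls e^{\delta|\re z|}(1+|\im z|)^{-N}&&\text{on }\C,\\
|G(z)-1|&\le C_{R,N}(1+|\im z|)^{-N}&&\text{for }|\re z|\le R .
\end{aligned}
\end{equation}
The function $G_m(\mu)=G(m+i\nu)G(m-i\nu)$ is entire in $\mu$ and vanishes only at $\mu=-m^2$.

Suppose that $\mu$ omits the value $-m^2$ on $X$, and hence on $Y$. Apply Lemma \ref{trace} with $h=G_m-1$ and $\Phi(w)=\log|1+w|$. It shows that $\sum_{Y_\zeta}\log|G_m|$ is harmonic on $\C$. By \eqref{growth} and \eqref{G} this function is at most $C_me^{|\tau|}$, so it is constant on the real axis. For real $\zeta_1,\zeta_2$ this says that
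\begin{equation}\label{laplace}
\int_0^\infty\frac{1-\rho(t)}t\,\big(W(t,\zeta_1)-W(t,\zeta_2)\big)e^{-mt}\,dt=0 .
\end{equation}
The left side is the Laplace transform of a tempered distribution, and is holomorphic for $\re m>0$. If uncountably many values $-m^2$ were omitted, it would vanish identically. Then $W(t,\zeta_1)=W(t,\zeta_2)$ for $|t|>\delta$, and by \eqref{local} for all $t$. All the real fibers would coincide, which is impossible.

So only countably many values $-m^2$ are omitted. The points of $X$ where $\zeta\in\Sigma$ or $\mu'(\zeta)=0$ also form a countable set. This proves (ii).
\end{proof}

The curve $\B$ has countably many components. We denote by $\E(k_0,b)$ the countable set of those $m>0$ for which the conclusion of (ii) fails for at least one nonflat component.

\section{Proof of Theorem \ref{flat}}

Suppose that the theorem fails, and take $\lambda$, $r$ and $O$ from Lemma \ref{band}. Choose a unit vector $e$ with $e\cdot\xi\ne0$ for all $\xi\in\Gamma^*\setminus\{0\}$. Choose $k_0\in O$, with $k_0\notin\Gamma^*+\R e$ if $n\ge2$. Let $K=\ker(H(k_0)-\lambda)$. On the line $k=k_0+\zeta e$, the entries of $T(k)$ are
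\[
t_\xi(\zeta)=\big((\zeta+x_\xi)^2+y_\xi^2\big)^{\alpha/2},\qquad x_\xi=(k_0+\xi)\cdot e,\qquad y_\xi^2=|k_0+\xi|^2-x_\xi^2+m^2 .
\]
The points $-x_\xi\pm iy_\xi$ form a discrete set that does not contain $0$, and the numbers $x_\xi$ are distinct. By \eqref{diag}, $H(k)-\lambda$ continues along every path avoiding these points, as a holomorphic Fredholm family of index zero. By \eqref{flatband} and Lemma \ref{persist} with $B=0$, its kernel has dimension at least $r$ all along the path.

\subsection{The case $n\ge2$ or $m>0$}
Now $y_\xi\neq0$ for all $\xi$. Fix $\xi$, and take a loop based at $0$ that winds once around $-x_\xi+iy_\xi$ and around none of the other points. It multiplies $t_\xi$ by $\omega=e^{i\pi\alpha}\ne1$ and leaves the other entries unchanged. If $P_\xi$ is the orthogonal projection onto $e^{i\xi\cdot x}$, we obtain
\begin{equation}\label{rankone}
\dim K_\xi\ge r,\qquad\text{where}\quad K_\xi=\ker\big(H(k_0)-\lambda+(\omega-1)t_\xi(0)P_\xi\big).
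\end{equation}

Assume that $P_\xi w\ne0$ for some $w\in K$. Pairing the equation for $u\in K_\xi$ with $w$ gives
\[
(\omega-1)\,t_\xi(0)\,\langle P_\xi u,w\rangle=0 .
\]
As $P_\xi$ has rank one, $P_\xi u=0$, and so $u\in K$. Thus $K_\xi\subset K\cap\ker P_\xi$. The latter space has dimension $r-1$, contrary to \eqref{rankone}. Hence $P_\xi K=0$ for every $\xi$. This means $K=0$, which contradicts $r\ge1$.

\subsection{The case $n=1$ and $m=0$}
Here $y_\xi=0$, and a loop around $-x_\xi$ multiplies $t_\xi$ by $e^{2\pi i\alpha}$. If $\alpha\ne1$, the preceding argument applies with this value of $\omega$.

If $\alpha=1$, the continued family is $H(k_0)-\lambda+\zeta\mathcal S$, where $\mathcal S$ is the self-adjoint unitary operator with entries $\operatorname{sgn}x_\xi$. For each $\tau>0$ there is therefore $u_\tau\in\Q$ with
\[
\|u_\tau\|_2=1,\qquad (H(k_0)-\lambda)u_\tau=-i\tau\mathcal Su_\tau .
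\]
Pairing with $u_\tau$ and taking real parts gives $\langle H(k_0)u_\tau,u_\tau\rangle=\lambda$. So $u_\tau$ is bounded in $\Q$, and along a sequence $\tau\to\infty$ it converges in $L^2$ to a unit vector $u$. The equation also shows that $\mathcal Su_\tau=O(1/\tau)$ in $\Q^*$. Hence $\mathcal Su=0$, which is impossible. \qed

\section{Proof of Theorem \ref{general}}

Two new difficulties appear. The eigenvalues of $L(k)$ are permuted under continuation, and they may be multiple for all $k$, so that the rank one argument of Section 4 is not available.

\subsection{Changing one residue}
Fix $k_0$ and $b$ as in Section 3, and let $m>0$, $m\notin\E(k_0,b)$. Let $\Sigma'$ be the union of $\Sigma$ and the set of $\zeta$ for which $-m^2\in\sigma(L(\zeta))$. This set is countable, because no flat component has $\mu=-m^2$, and $\Sigma'\cap\R=\Sigma\cap\R$.

\begin{proposition}\label{flip}
Let $\ell$ be a determination at $\zeta_1\notin\Sigma'$, and let $\mu_1,\tilde\mu\in\sigma(L(\zeta_1))$. Let $X$ be the component of $\B$ through $(\zeta_1,\mu_1)$.
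\begin{enumerate}
\item[(i)] Let $(\zeta_2,\mu_2)\in X$ with $\zeta_2\notin\Sigma'$. There is a path from $\zeta_1$ to $\zeta_2$ in $\C\setminus\Sigma'$ along which $\ell$, $\tilde\mu$ and $\mu_1$ continue, and $\mu_1$ ends at $\mu_2$.
\item[(ii)] Let $X$ be nonflat. For either choice of sign, there is a closed path in $\C\setminus\Sigma'$ along which $\tilde\mu$ continues to itself and $\ell$ continues to $\ell\pm2\pi i\,\mathbf 1_{\{\mu_1\}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with a local construction. Let $p=(\zeta_p,\mu_p)\in X$ with $\zeta_p\notin\Sigma$. Consider $\mu_p$ together with the finitely many eigenvalues of $L(\zeta_p)$ on the cut. On a small disc $U_p$ centered at $\zeta_p$ they extend to holomorphic functions $f_0,\dots,f_q$, with $f_0(\zeta_p)=\mu_p$. We choose $U_p$ so small that
\begin{itemize}
\item the graphs of the $f_i$ are disjoint, and each is open and closed in $\B^1_{U_p}$;
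\item the remaining part $\B'$ of $\B^1_{U_p}$ does not meet the cut;
\item $f_i\ne-m^2$ on $U_p\setminus\{\zeta_p\}$.
\end{itemize}
A determination at a point of $U_p\setminus\Sigma'$ then consists of a logarithm of each $f_i+m^2$, together with the integers $(\ell(\mu)-\Log(\mu+m^2))/2\pi i$ on the fiber of $\B'$. These integers vanish outside a finite set $S'$.

Take a path in $U_p\setminus\Sigma'$ along which the points of $S'$ continue. They stay in $\B'$ and remain distinct. We carry the integers along with them, and we continue the logarithms of the $f_i+m^2$. The result is a continuation of $\ell$ in the sense of \S2.2.

To prove (i), join $(\zeta_1,\mu_1)$ to $(\zeta_2,\mu_2)$ by a path in $X$ lying over $\C\setminus\Sigma'$. Divide it into finitely many arcs, each contained in the graph of $f_0$ over a disc $U_p$ with $\zeta_p\notin\Sigma'$. We treat the arcs in order. By Proposition \ref{lift}, we may replace the projection of an arc by a path in $U_p\setminus\Sigma$ with the same end points, along which the current set $S'$ and the current value of $\tilde\mu$ continue. This path avoids $\Sigma'$, because $U_p\cap\Sigma'\subset\Sigma$. Since $f_0$ is single valued on $U_p$, the replacement does not change the end point of the arc in $X$. This proves (i).

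To prove (ii), let $p=(\zeta_*,-m^2)\in X$ be given by Proposition \ref{zeros}(ii). Then $f_0+m^2$ has a simple zero at $\zeta_*$, and no other $f_i+m^2$ vanishes in $U_p$. By (i) we can move to a point of $U_p\setminus\Sigma'$ in such a way that $\mu_1$ arrives on the graph of $f_0$. From there, Proposition \ref{lift} gives a path to $\zeta_*$ in $U_p\setminus\Sigma$ along which $S'$ and $\tilde\mu$ continue. We end this path at its first arrival at $\zeta_*$.

Since $\zeta_*\notin\Sigma$, these finitely many eigenvalues extend to single valued holomorphic functions near $\zeta_*$. We stop just before reaching $\zeta_*$, at a point where the circle about $\zeta_*$ through it misses the countable set $\Sigma$. We then go once around that circle, in either direction. The logarithm of $f_0+m^2$ changes by $\pm2\pi i$, and all the other data return to their values. Retracing the whole path back to $\zeta_1$ carries this change back to $\mu_1$.
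\end{proof}

\subsection{The kernel at a real quasimomentum}
The following lemma replaces the rank one argument. It is the only place where the hypothesis on $V_+$ for $\alpha=1$ is used.

\begin{lemma}\label{high}
Fix $k\in\R^n$ and $\lambda\in\R$, and let $K=\ker(H(k)-\lambda)$. For $\mu\in\sigma(L(k))$ put $t=(\mu+m^2)^{\alpha/2}$ and
\[
K_\mu=\ker\big(H(k)-\lambda+(e^{i\pi\alpha}-1)\,tP_\mu\big).
\]
If $\mu$ is sufficiently large, then $K_\mu=K\cap\ker P_\mu$.
\end{lemma}

\begin{proof}
It suffices to show that $v=P_\mu u$ vanishes for every $u\in K_\mu$. If $\alpha\ne1$, we pair the equation with $u$ and take imaginary parts. This gives $t\sin(\pi\alpha)\|v\|_2^2=0$.

Let $\alpha=1$, write $\mathcal H=H(k)-\lambda$, and suppose that $\|v\|_2=1$. The equation reads $\mathcal Hu=2tv$. So $v\perp K$, and
\begin{equation}\label{one}
1=\langle u,v\rangle=2t\,\langle\mathcal H^{-1}v,v\rangle ,
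\end{equation}
where $\mathcal H^{-1}$ is the inverse on $K^\perp$. Write $v=v_++v_-$ according to the positive and negative spectral subspaces of $\mathcal H$. The negative subspace is finite dimensional and lies in $H^{1/2}$. Each $\phi$ in it satisfies
\[
t|\langle v,\phi\rangle|^2\le\|P_\mu T(k)^{1/2}\phi\|_2^2\to0\qquad\text{as }\mu\to\infty .
\]
Hence $t\|v_-\|_2^2=o(1)$, uniformly in the unit vector $v$ in the range of $P_\mu$. It follows that $t\langle\mathcal H^{-1}v_-,v_-\rangle=o(1)$ and $\|v_+\|_2\to1$.

Since $V_+$ is subordinate to $T$, there is $a<1$ such that
\[
\langle\mathcal Hv_+,v_+\rangle=\langle\mathcal Hv,v\rangle+o(1)\le(1+a)t+O(1).
\]
By the Cauchy--Schwarz inequality, $\|v_+\|_2^4\le\langle\mathcal H^{-1}v_+,v_+\rangle\langle\mathcal Hv_+,v_+\rangle$. The right side of \eqref{one} is therefore at least $2/(1+a)-o(1)$. This exceeds $1$ when $\mu$ is large, a contradiction.
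\end{proof}

\begin{proposition}\label{orth}
Assume \eqref{flatband}, and let $k_0\in O$, $b\in\Gamma^*\setminus\{0\}$, $m\notin\E(k_0,b)$ and $0\notin\Sigma$. If $(0,\mu_0)$ lies on a nonflat component $X$ of $\B$, then
\[
P_{\mu_0}\ker(H(k_0)-\lambda)=0 .
\]
\end{proposition}

\begin{proof}
For real $\zeta$ let $K(\zeta)=\ker(H(k_0+\zeta b)-\lambda)$. For $p=(\zeta,\mu)\in\B$ with $\zeta\notin\Sigma$, let $P_p$ be the Riesz projection of $L(\zeta)$ at $\mu$. It is holomorphic along $\B$ near $p$. Let $Y$ be the union of the translates of $X$, and let $I$ be an open interval about $0$ on which $\dim K(\zeta)=r$.

\smallskip
\emph{Step 1: high points of $Y$.} Let $p=(\zeta,\mu)\in Y$ with $\zeta\in I\setminus\Sigma$. By Proposition \ref{cont} and Lemma \ref{persist}, the inequality $\dim\ker(H_\ell-\lambda)\ge r$ holds for the principal determination in a complex neighborhood of $\zeta$, and it persists under continuation. We continue along the closed path of Proposition \ref{flip}(ii) with $\mu_1=\mu$. By \eqref{real}, we obtain $\dim K_\mu\ge r$ in the notation of Lemma \ref{high}. If $\mu$ is large enough, depending on $\zeta$, that lemma gives
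\begin{equation}\label{key}
\dim\big(K(\zeta)\cap\ker P_p\big)\ge r .
\end{equation}

By Proposition \ref{zeros}(i), $Y_\zeta$ is unbounded for all but countably many $\zeta\in I$. So \eqref{key} holds at uncountably many points of $Y$. It is invariant under $\zeta\mapsto\zeta+1$, because multiplication by $e^{ib\cdot x}$ commutes with $V$. Hence \eqref{key} holds at uncountably many points of $X$ with $\zeta\in\R\setminus\Sigma$. One of them, say $p_1$, is an accumulation point of the others. By Lemma \ref{persist},
\begin{equation}\label{key2}
\dim\big(\ker(H_\ell(\zeta)-\lambda)\cap\ker P_p\big)\ge r
\end{equation}
for all $p=(\zeta,\mu)\in X$ near $p_1$, where $\ell$ is the principal determination.

\smallskip
\emph{Step 2: descent to $\mu_0$.} By Proposition \ref{flip}(i) we can continue $\ell$ along a path that takes $p_1$ to $(0,\mu_0)$. The inequality \eqref{key2} persists. The determination with which we arrive differs from the principal one at finitely many eigenvalues, by multiples of $2\pi i$. None of these eigenvalues lies on a flat component, since along a flat component $\ell$ is continuous and $e^\ell$ is constant.

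We remove these differences by finitely many applications of Proposition \ref{flip}(ii), each time with $\tilde\mu=\mu_0$. The inequality \eqref{key2} persists again. It now holds at $(0,\mu_0)$ for the principal determination, that is, $\dim(K(0)\cap\ker P_{\mu_0})\ge r$. Since $\dim K(0)=r$, the proposition follows.
\end{proof}

\subsection{Choice of the exceptional set}
Let $\mu_1(k)\le\mu_2(k)\le\cdots$ be the eigenvalues of $L(k)$ for real $k$. The multiplicity of $\mu_j(k)$ is upper semicontinuous, so it is locally constant on a dense open set. There $\mu_j$ is real analytic. As $L$ has no eigenvalues, $\mu_j$ is not constant on any open set, so $\nabla\mu_j\ne0$ on a smaller dense open set.

By Baire's theorem there is a countable dense set $\mathcal K\subset\R^n$ at each point of which every $\mu_j$ has locally constant multiplicity and nonzero gradient. Let $b_1,\dots,b_n$ be a basis of $\Gamma^*$, and define
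\[
\E=\bigcup_{k_0\in\mathcal K}\ \bigcup_{i=1}^n\E(k_0,b_i).
\]
This set is countable and depends only on $L$.

For each of these lines we have $0\notin\Sigma$. Indeed, consider the characteristic polynomial of $L(\zeta)$ on the Riesz subspace belonging to an eigenvalue of $L(0)$. For small real $\zeta$ it has a single root, and by analyticity the same is true for small complex $\zeta$.

Now let $m\notin\E$, and suppose that the spectrum of $H_V$ is not purely absolutely continuous. Take $\lambda$, $r$ and $O$ from Lemma \ref{band}, and pick $k_0\in\mathcal K\cap O$. For every $j$ there is an $i$ with $b_i\cdot\nabla\mu_j(k_0)\ne0$. On the line in the direction $b_i$, the point $(0,\mu_j(k_0))$ lies on a nonflat component. By Proposition \ref{orth}, $\ker(H(k_0)-\lambda)$ is orthogonal to the eigenspace of $\mu_j(k_0)$. These eigenspaces span $L^2$, so the kernel is trivial. This contradicts $r\ge1$. \qed

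\section{Operators with a local and a nonlocal part}

For $n\ge3$, Filonov \cite{Fi} constructed a periodic operator $-\nabla\cdot a\nabla$ with continuous, uniformly positive $a$ that has an eigenvalue. As an application of our method, we show that an arbitrarily small fractional term removes all such eigenvalues, however rough the coefficients are.

\begin{theorem}
Let $n\ge2$. Let the symmetric matrix $a$, the vector field $A$ and the function $V$ be real, periodic, bounded and measurable, with $a$ uniformly positive. Then for all $\eps>0$, $0<\alpha<2$ and $m\ge0$, the operator
\[
(-i\nabla-A)\cdot a\,(-i\nabla-A)+\eps(-\Delta+m^2)^{\alpha/2}+V
\]
in $L^2(\R^n,dx)$ has purely absolutely continuous spectrum.
\end{theorem}

\begin{proof}
The fibers have form domain $\Q=H^1$. Those of the local part are polynomial in $k$, and they differ from one another by compact operators $H^1\to H^{-1}$. By \eqref{diag}, the continued fibers of the fractional part are compact from $H^1$ to $H^{-1}$. So Lemmas \ref{band} and \ref{persist} apply.

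The local part and $V$ return to their initial values along every loop. Therefore the loop of \S4.1 changes the fiber at $k_0$ by $\eps(e^{i\pi\alpha}-1)t_\xi(0)P_\xi$. The argument following \eqref{rankone} again gives $K=0$.
\end{proof}

\end{document}
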